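\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\upto}{,\ldots,}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\length}{length}

\title{A Short Proof of Kemper's Theorem on the\\
  Transcendence Degree over a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

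\maketitle

\begin{abstract}
  Kemper defined a transcendence degree for algebras over a ring, and
  showed that it agrees with the Krull dimension for subalgebras of
  finitely generated algebras over a Noetherian Jacobson ring. We give
  a short proof of his theorem that uses only textbook facts. The
  lower bound for the transcendence degree comes from counting the
  monomials that are not divisible by a given one. The same count,
  together with Zariski's lemma, reduces the upper bound to the case
  of a ring over itself.
\end{abstract}

\section*{Introduction}

Over a field, the Krull dimension of a finitely generated algebra can
be read off from the polynomial relations between its elements.
Lombardi~\cite{Lombardi} (see also Coquand and Lombardi~\cite{CL})
found a description of this kind for the dimension of an arbitrary
ring. Kemper~\cite{Kemper} interpreted it in terms of monomial
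orderings and arrived at a transcendence degree for algebras over any
ring. His main theorem (Theorem~\ref{tMain} below) identifies this
number with the Krull dimension for a Noetherian ring over itself, and
for a subalgebra of a finitely generated algebra over a Noetherian
Jacobson ring. These results were later merged into a paper by Kemper
and Trung~\cite{KT}, which also extends the upper bound from the
lexicographic ordering to all monomial orderings. For rings that are
not Noetherian, see Kemper and Yengui~\cite{KY}.

The purpose of this note is to simplify the proof of Kemper's theorem.
There are two places where work is needed. The first is the
independence of a system of parameters with respect to every monomial
ordering. Both \cite{Kemper} and \cite{KT} approximate the ordering by
a weight vector. The former then estimates a generating function of
the weighted filtration, while the latter finds a presentation of the
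associated graded ring and applies a formula for its dimension. We use
no weights: the ordering itself filters $R/\qq^N$, where $\qq$ is the
parameter ideal, and it is enough to count the nonzero steps.

The second is the upper bound for an algebra over a Jacobson ring,
treated in \cite[Section~2]{Kemper} and \cite[Section~4]{KT}. Kemper's
argument is an induction in which the base ring changes at each step.
It needs a criterion for Jacobson rings, the fact that the
``boundary'' localizations of a Noetherian ring are Jacobson, and a
result of Giral~\cite{Giral} on generic finite generation of
subalgebras. We need none of these. Elements of $A$ are dependent over
$R$ exactly when they are dependent over the subalgebra $C$ that they
generate, so all that has to be shown is $\dim(C) \le \dim(A)$. This
inequality is a corollary of the main theorem in~\cite{Kemper}, but it
has a short direct proof.

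Section~\ref{sDefi} recalls the definitions and states the theorem.
Section~\ref{sProof} contains the complete proof, including the part
of Lombardi's theorem that is used. Two consequences are noted in
Section~\ref{sConsequences}. We claim novelty for the route only, not
for the statements, and we do not reprove the extension to other
orderings in~\cite{KT}. The sources of the individual ideas are given
in remarks following the proofs.

\section{The transcendence degree and Kemper's theorem} \label{sDefi}

Rings are commutative and unital, and the zero ring has
dimension~$-1$. An $R$-algebra is \textbf{subfinite} if it embeds into
a finitely generated $R$-algebra. A \textbf{monomial ordering} is a
total ordering~$\preceq$ of the monomials in $x_1,x_2,\ldots$ that is
compatible with multiplication and has~$1$ as its least element. We
write $\lex$ for the lexicographic ordering with $x_1 \succ x_2 \succ
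\cdots$. For $e \in \NN_0^n$ and ring elements $a = (a_1 \upto a_n)$
we put $x^e = x_1^{e_1} \cdots x_n^{e_n}$ and $a^e = a_1^{e_1} \cdots
a_n^{e_n}$.

\begin{defi}[Kemper~\cite{Kemper}] \label{dTrdeg}
  Let $A$ be an $R$-algebra and $\preceq$ a monomial ordering.
  \begin{enumerate}
  \item A polynomial is \textbf{$\preceq$-submonic} if its least
    monomial has coefficient~$1$. Elements $a_1 \upto a_n \in A$ are
    \textbf{$\preceq$-dependent} over $R$ if some $\preceq$-submonic
    polynomial in $R[x_1 \upto x_n]$ vanishes at them, that is, if
    there is $d \in \NN_0^n$ with
    \begin{equation} \label{eqDep}
      a^d \in \sum_{e \in \NN_0^n,\ x^e \succ x^d} R \, a^e.
    \end{equation}
    Otherwise they are \textbf{$\preceq$-independent} over $R$. They
    are \textbf{algebraically independent} over $R$ if they are
    $\preceq$-independent over $R$ for every monomial ordering.
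  \item The \textbf{transcendence degree} $\trdeg(A:R)$ is the
    supremum of all~$n$ such that $A$ contains $n$ elements that are
    algebraically independent over $R$. Using $\preceq$-independence
    instead defines $\trdeg_\preceq(A:R)$. If $A = R$, we write
    $\trdeg(R)$ and $\trdeg_\preceq(R)$.
  \end{enumerate}
\end{defi}

The empty sequence is independent if $A \ne \{0\}$, and the zero
algebra has transcendence degree~$-1$. By definition, $\trdeg(A:R) \le
\trdeg_{\lex}(A:R)$.

\begin{theorem}[Kemper~\cite{Kemper}] \label{tMain}
  Let $R$ be a Noetherian ring.
  \begin{enumerate}
  \item \label{tMainA} We have $\trdeg(R) = \dim(R)$.
  \item \label{tMainB} If $R$ is Jacobson, then $\trdeg_{\lex}(A:R) =
    \dim(A)$ for every subfinite $R$-algebra $A$.
  \item \label{tMainC} Under the hypotheses of~\eqref{tMainB}, also
    $\trdeg(A:R) = \dim(A)$.
  \end{enumerate}
\end{theorem}

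In~\cite{Kemper}, part~\eqref{tMainC} is stated only for Noetherian
$A$. The proof below has no use for that restriction.

\section{Proof of the theorem} \label{sProof}

Apart from Hilbert's basis theorem and the behavior of prime ideals
under localization, we use the following standard facts.

\begin{itemize}
\item[(F1)] An ideal that is disjoint from a multiplicative set is
  contained in an ideal that is maximal with this property, and the
  latter is prime \cite[Proposition~2.11]{Eisenbud}.
\item[(F2)] A Noetherian local ring $(R,\mm)$ has finite
  dimension~$n$, and it has a system of parameters, i.e., $n$~elements
  generating an $\mm$-primary ideal~$\qq$. For large~$N$, the length
  of $R/\qq^N$ is a polynomial in~$N$ of degree~$n$. Every
  nonzerodivisor in~$\mm$ belongs to a system of parameters
  \cite[11.4, 11.6, 11.14, 11.18]{AM}.
\item[(F3)] A finitely generated algebra over a Jacobson ring is
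  Jacobson \cite[Theorem~4.19]{Eisenbud}. A field that is finitely
  generated as an algebra over a field~$K$ is algebraic over~$K$
  (Zariski's lemma, \cite[7.9]{AM}).
\item[(F4)] Integral ring extensions preserve the dimension
  \cite[5.9--5.11]{AM}.
\end{itemize}

We start with the lower bound.

\begin{theorem} \label{tLower}
  A system of parameters $a_1 \upto a_n$ of a Noetherian local ring
  $R$ is algebraically independent over $R$.
\end{theorem}

\begin{proof}
  We may assume $n \ge 1$. Put $\qq := (a_1 \upto a_n)$ and suppose
  that \eqref{eqDep} holds for some~$d$ and some monomial ordering.
  Given $N \ge 1$, list the monomials in $x_1 \upto x_n$ of degree
  less than~$N$ as $t_1 \succ \cdots \succ t_s = 1$, and set
  \[
  I_j := \qq^N + \bigl(t_1(a) \upto t_j(a)\bigr), \quad \text{so that}
  \quad \qq^N = I_0 \subseteq I_1 \subseteq \cdots \subseteq I_s = R.
  \]
  If $t \succ t_j$ is any monomial in $x_1 \upto x_n$, then $t(a) \in
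  I_{j-1}$, since $t$ either comes earlier in the list or has degree
  at least~$N$. This has two consequences.
  \begin{itemize}
  \item Since $x_i t_j \succ t_j$ for all~$i$, the cyclic module
    $I_j/I_{j-1}$ is annihilated by~$\qq$. So its length is at most
    $\length(R/\qq)$.
  \item If $t_j = x^c x^d$ is divisible by $x^d$, then multiplying
    \eqref{eqDep} by $a^c$ gives $t_j(a) \in I_{j-1}$. So $I_j =
    I_{j-1}$.
  \end{itemize}
  If $t_j$ is not divisible by $x^d$, then some $x_i$ has exponent
  less than $d_i$ in $t_j$, and the other exponents are less than~$N$.
  There are at most $(d_1 + \cdots + d_n) N^{n-1}$ such monomials.
  Hence
  \[
  \length(R/\qq^N) \le \length(R/\qq) \cdot (d_1 + \cdots + d_n) \cdot
  N^{n-1}
  \]
  for all~$N$, which contradicts~(F2).
\end{proof}

\begin{rem*}
  The comparison with the Hilbert--Samuel polynomial is taken from
  \cite[Section~2]{Kemper}, and it is also the classical way to prove
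  analytic independence of parameters \cite[11.20]{AM}. A chain of
  ideals indexed by ordered monomials appears in
  \cite[Section~3]{Kemper}, where it gives an estimate in the opposite
  direction for weight-graded orderings.
\end{rem*}

The next lemma turns independence into a chain of prime ideals. It is
one half of Lombardi's theorem, and the proof uses the multiplicative
sets of \cite{Lombardi,CL}.

\begin{lemma} \label{lChain}
  Let $R$ be any ring. If $a_1 \upto a_n \in R$ are $\lex$-independent
  over $R$, then there are prime ideals $P_0 \subsetneqq \cdots
  \subsetneqq P_n$ of $R$ with $a_i \in P_i \setminus P_{i-1}$ for $i
  = 1 \upto n$.
\end{lemma}

\begin{proof}
  For $0 \le i \le n$, let $S_i$ be the set of values at~$a$ of the
  $\lex$-submonic polynomials in $R[x_{i+1} \upto x_n]$. These sets
  are multiplicative. For $i \ge 1$ we have $a_i \in S_{i-1}$, and
  also $S_i + R a_i \subseteq S_{i-1}$, because $x_i$ is greater than
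  every monomial in $x_{i+1} \upto x_n$.

  Independence says that $0 \notin S_0$, so by~(F1) some prime ideal
  $P_0$ is disjoint from $S_0$. Suppose that $1 \le i \le n$ and that
  a prime ideal $P_{i-1}$ disjoint from $S_{i-1}$ has been found. Then
  $a_i \notin P_{i-1}$, and $P_{i-1} + R a_i$ is disjoint from $S_i$.
  By~(F1) it lies in a prime ideal $P_i$ that is disjoint from $S_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}\eqref{tMainA}]
  Let $P$ be a prime ideal of height~$n$, and choose $a_1 \upto a_n
  \in R$ whose images form a system of parameters of $R_P$. A
  relation~\eqref{eqDep} in $R$ would persist in $R_P$, so the $a_i$
  are algebraically independent over $R$ by Theorem~\ref{tLower}.
  Together with Lemma~\ref{lChain}, this gives
  \[
  \dim(R) \le \trdeg(R) \le \trdeg_{\lex}(R) \le \dim(R). \qedhere
  \]
\end{proof}

For the other two parts we have to compare the dimension of an algebra
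with that of a finitely generated subalgebra. The two results just
proved do most of the work.

\begin{lemma} \label{lInvert}
  If $C$ is a Noetherian Jacobson domain and $0 \ne b \in C$, then
  $\dim(C[b^{-1}]) = \dim(C)$.
\end{lemma}

\begin{proof}
  Given a prime ideal $P$ of height~$n$, we must find a chain of
  length~$n$ of prime ideals not containing~$b$. If $b \notin P$, take
  a chain below~$P$. If $b \in P$, then by~(F2) the ring $C_P$ has a
  system of parameters $a_1 \upto a_n$ with $a_n = b$. Applying
  Theorem~\ref{tLower} and Lemma~\ref{lChain} to $C_P$ and contracting
  to $C$, we get prime ideals $P_0 \subsetneqq \cdots \subsetneqq P_n$
  with $b \notin P_{n-1}$. Since $C$ is Jacobson, some maximal ideal
  $\mm \supseteq P_{n-1}$ does not contain~$b$. As $P_{n-1}$ is not
  maximal, $P_0 \subsetneqq \cdots \subsetneqq P_{n-1} \subsetneqq
  \mm$ is the required chain.
\end{proof}

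\begin{prop} \label{pBetween}
  Let $C \subseteq A \subseteq B$ be rings such that $C$ is Noetherian
  and Jacobson and $B$ is finitely generated as a $C$-algebra. Then
  $\dim(C) \le \dim(A)$.
\end{prop}

\begin{proof}
  It is enough to show $\dim(C/P) \le \dim(A)$ for each minimal prime
  ideal $P$ of $C$. Put $S := C \setminus P$, and let $Q$ be maximal
  among the ideals of $B$ that are disjoint from $S$. Then $Q$ is
  prime, $S^{-1}(B/Q)$ is a field, and $Q \cap C = P$ by the
  minimality of~$P$. Replace $C$, $A$, and $B$ by their images in
  $B/Q$. This turns $C$ into $C/P$ and does not increase $\dim(A)$.

  Now $B$ is a domain, $K := S^{-1} C$ is the field of fractions of
  $C$, and the field $S^{-1} B$ is a finitely generated $K$-algebra.
  By Zariski's lemma it is algebraic over $K$. Take finitely many
  generators of the $C$-algebra $B$, and let $0 \ne b \in C$ be a
  common denominator of the coefficients of their minimal polynomials
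  over~$K$. Then $B[b^{-1}]$ is integral over $C[b^{-1}]$, and
  therefore so is its subring $A[b^{-1}]$. By Lemma~\ref{lInvert}
  and~(F4),
  \[
  \dim(C) = \dim(C[b^{-1}]) = \dim(A[b^{-1}]) \le \dim(A). \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}\eqref{tMainB}
  and~\eqref{tMainC}]
  Let $\delta$ be the supremum of $\dim(C)$ over all finitely
  generated $R$-subalgebras $C \subseteq A$. We show that
  \begin{equation} \label{eqCycle}
    \dim(A) \overset{(1)}{\le} \delta \overset{(2)}{\le} \trdeg(A:R)
    \le \trdeg_{\lex}(A:R) \overset{(3)}{\le} \delta
    \overset{(4)}{\le} \dim(A).
  \end{equation}
  \begin{itemize}
  \item[(1)] Given prime ideals $P_0 \subsetneqq \cdots \subsetneqq
    P_n$ of $A$, choose $a_i \in P_i \setminus P_{i-1}$. The chain
    stays strict when it is contracted to $R[a_1 \upto a_n]$.
  \item[(2)] Each $C$ is Noetherian, so part~\eqref{tMainA} gives
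    $\dim(C) = \trdeg(C)$. Elements that are algebraically independent
    over $C$ are also algebraically independent over $R$, so
    $\trdeg(C) \le \trdeg(A:R)$.
  \item[(3)] Let $a_1 \upto a_n \in A$ be $\lex$-independent over $R$,
    and put $C := R[a_1 \upto a_n]$. The right-hand side
    of~\eqref{eqDep} is closed under multiplication by each $a_i$, so
    it does not change if $R$ is replaced by $C$. Thus the $a_i$ are
    $\lex$-independent over $C$, and $n \le \dim(C)$ by
    Lemma~\ref{lChain}.
  \item[(4)] Let $B \supseteq A$ be a finitely generated $R$-algebra.
    Each $C$ is Noetherian and, by~(F3), Jacobson, and $B$ is finitely
    generated over $C$. So Proposition~\ref{pBetween} applies.
    \qedhere
  \end{itemize}
\end{proof}

\begin{rem*}
  Lemma~\ref{lInvert} is known; in \cite[Section~3]{Kemper} it is
  deduced from the main theorem. Making an extension integral by
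  inverting one element is a familiar step in proofs of the
  Nullstellensatz. The exchange of coefficients in~(3) is used for
  other purposes in \cite[Section~3]{Kemper} and in~\cite{KY}.
\end{rem*}

\section{Two consequences} \label{sConsequences}

In~\eqref{eqCycle}, only inequality~(4) uses that $R$ is Jacobson and
that $A$ is subfinite. The other inequalities therefore determine the
transcendence degree without these hypotheses.

\begin{cor} \label{cGeneral}
  For every algebra $A$ over a Noetherian ring $R$,
  \[
  \trdeg(A:R) = \trdeg_{\lex}(A:R) = \sup_C \, \dim(C) \ge \dim(A),
  \]
  where $C$ runs through the finitely generated $R$-subalgebras
  of~$A$.
\end{cor}

\begin{ex}
  Let $p$ be a prime number. Corollary~\ref{cGeneral} gives
  $\trdeg(\QQ:\ZZ_{(p)}) = \trdeg(\QQ:\ZZ) = 1$, whereas $\dim(\QQ) =
  0$. In the first case the algebra is finitely generated but the base
  ring is not Jacobson. In the second the base ring is Jacobson but
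  the algebra is not subfinite. So both hypotheses are needed in~(4),
  as was already observed in~\cite{Kemper}.
\end{ex}

Finally, passing to a subalgebra cannot increase the transcendence
degree. So Theorem~\ref{tMain} extends Proposition~\ref{pBetween} to
subalgebras that are not finitely generated, which recovers the
following result of \cite{Kemper,KT}.

\begin{cor}
  If $A' \subseteq A$ are subfinite algebras over a Noetherian
  Jacobson ring, then $\dim(A') \le \dim(A)$.
\end{cor}

\end{document}
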